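\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\oo}{\mathcal O}

\title{Surfaces with $p_g=4$ and canonical map of degree $18$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a two-dimensional family of regular surfaces with $p_g=4$ and $K^2=36$ whose canonical map is a morphism of degree $18$ onto a smooth quadric. The highest degree previously known for $p_g\geq 4$ was $16$. Our canonical maps are Galois coverings with non-abelian group. We prove that $18$ is the maximum degree of a Galois canonical map when $p_g\geq 4$, with no assumption on the base locus.
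\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 \textit{Mathematics Subject Classification}: Primary 14J29; Secondary 14E20, 14J50}
\footnotetext{\textit{Keywords}: Surface of general type; Canonical map; Galois covering; Cuspidal curve}}

\section{Introduction}

Let $S$ be a smooth minimal complex surface of general type whose canonical map $\phi$ is generically finite, of degree $d$. Beauville \cite{Be} bounded $d$ by means of the inequalities
\begin{equation}\label{beauville}
d\,(p_g-2)\ \leq\ d\cdot\deg\phi(S)\ \leq\ K_S^2\ \leq\ 9\,(p_g+1-q).
\end{equation}
They give $d\leq 36$ for $p_g=3$ and $d\leq 22$ for $p_g\geq 4$.

Many high degrees are now known for $p_g=3$. Gleissner, Pignatelli and Rito \cite{GPR} found product-quotient surfaces with $d=32$, $q=0$ and with $d=24$, $q=1$. The extreme cases $d=36$ \cite{LY,Ri2} and $d=27$, $q=1$ \cite{Ri2} occur too. See \cite{Bi2,Fa,FG} and the survey \cite{MP} for further values.

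Much less is known for $p_g\geq4$. Here a large $K^2$ is not enough, because the canonical image must also have very small degree. By \cite{GPR}, regular product-quotient surfaces with $p_g=4$, abelian group, canonical singularities and base point free canonical system reach only $d=12$. To our knowledge, the highest value in the literature for $p_g\geq4$ is $d=16$, attained by Nguyen Bin's abelian covering of a quadric \cite{Bi1}, which has $p_g=4$ and $q=1$. For abelian canonical coverings in general we refer to \cite{DG,DoG}.

In this paper we go beyond these values by using a non-abelian group.

\begin{theorem}\label{thmA}
There is a two-dimensional family of smooth surfaces with ample canonical class and
\[
p_g=4,\qquad q=0,\qquad K^2=36,
\]
whose canonical system is base point free and whose canonical map has degree $18$ onto a smooth quadric. This map is a Galois covering with group $(\ZZ/3)^2\rtimes\ZZ/2$, where $\ZZ/2$ acts by inversion.
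\end{theorem}

We call $\phi$ \emph{Galois} if the corresponding extension of function fields is Galois. Among such maps our examples are optimal.

\begin{theorem}\label{thmB}
If $p_g\geq 4$ and $\phi$ is generically finite and Galois, then $d\leq 18$.
\end{theorem}

We do not know whether the Galois hypothesis can be removed. By \eqref{beauville}, the only case left open is that of a non-Galois map of degree $19\leq d\leq 22$ onto a quadric, with $p_g=4$ and $q=0$.

Our surfaces are $(\ZZ/3)^2$-coverings of a double quadric with twenty $A_2$ points, branched only at those points. Raising the canonical degree through coverings branched at singular points is a known method, used for instance by Tan \cite{Ta} and Rito \cite{Ri1}. In particular, Tan proposed a covering of degree $9$ of a quintic with twenty $A_2$ points. Borisov, Rito and Roulleau \cite{BRR} have recently shown that this quintic does not exist. We show that the analogous surface with $K^2=4$ does exist, and we obtain it by projecting the cubic surface $w_0w_1w_2=w^3$ from two skew inflectional tangent lines.

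Section \ref{general} reduces Theorem \ref{thmA} to finding a binary cubic and a rational function with certain local properties. We write them down in Section \ref{deg18}. Theorem \ref{thmB} is proved in Section \ref{galois}. No computer calculation is used.

\section{Binary cubics, coverings of degree $18$ and canonical systems}\label{general}

Set $Q:=\PP^1\times\PP^1$ and $\omega:=e^{2\pi i/3}$. Let $\mathbf P\to Q$ be a $\PP^1$-bundle and let $X\subset\mathbf P$ be a surface, finite of degree $3$ over $Q$. Its equation $f$ restricts to a binary cubic on each fibre. We denote by $B\subset Q$ the divisor of the discriminant of $f$. We say that a point $p\in Q$ is
\begin{itemize}
\item of \emph{type I} if the restriction of $f$ to the fibre over $p$ is a cube;
\item of \emph{type II} if near some point over $p$ one can write $f=\alpha\beta-\gamma^3$, with $\alpha,\beta,\gamma$ holomorphic functions on $\mathbf P$ vanishing at that point.
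\end{itemize}

\begin{lemma}\label{local}
A point $p$ of type I or II is a singular point of $B$ which is not a node. Suppose that it is an ordinary cusp.
\begin{enumerate}[(a)]
\item If $p$ is of type I, then $X$ is smooth over $p$ and the local monodromy group of $X\to Q$ is $\mathfrak S_3$.
\item If $p$ is of type II, then $f$ has a double and a simple root over $p$, and $\alpha,\beta,\gamma$ are local coordinates on $\mathbf P$.
\end{enumerate}
\end{lemma}

\begin{proof}
Near a point of type I we may assume $f=z^3+rz+s$ with $r(p)=s(p)=0$. Then $B$ has equation $4r^3+27s^2$, which has no linear part and whose quadratic part is a square. If this is an ordinary cusp, then $r,s$ are local coordinates on $Q$, and (a) follows.

Near a point of type II which is not of type I, the root in question is double. Up to a unit $f=z^2-\delta$, where $\delta$ is a local equation of $B$. The function $f$ has no linear part and its quadratic part has rank at most $2$. Hence $\delta$ has no linear part and its quadratic part has rank at most $1$.

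Finally, $X$ is singular over a cusp of type II, so by (a) such a cusp is not of type I. Therefore $\alpha\beta=\gamma^3$ is an $A_2$ singularity, and this forces the differentials of $\alpha,\beta,\gamma$ to be independent.
\end{proof}

Let $G\subset \mathrm{PGL}_3(\CC)$ be the image of the group of monomial matrices whose non-zero entries are cube roots of unity with product $1$. It has order $18$. The matrices inducing an even permutation give a subgroup $T\cong(\ZZ/3)^2$. The other nine elements are conjugate involutions, which act on $T$ by inversion. The four subgroups of order $3$ correspond to the four triangles of the Hesse pencil (see \cite{AD}). One is the diagonal subgroup $T_\infty$. For $c\in\{1,\omega,\omega^2\}$, the subgroup $T_c$ is the stabilizer in $T$ of each of the three points of $\PP^2$ given by
\begin{equation}\label{triangle}
y_1^3=y_2^3=y_3^3=c\,y_1y_2y_3 .
\end{equation}

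Assume now that $f$ is irreducible over $\CC(Q)$, with roots $z_1,z_2,z_3$, and write $N\colon\CC(X)\to\CC(Q)$ for the norm. Let $\psi\in\CC(X)$ satisfy $N(\psi)=1$. Choose cube roots $y_1,y_2,y_3$ of its conjugates $\psi_1,\psi_2,\psi_3$ with $y_1y_2y_3=1$, and set
\[
L:=\CC(Q)(z_1,\,z_2,\,z_3,\,y_1/y_3,\,y_2/y_3).
\]
An automorphism of the algebraic closure over $\CC(Q)$ acts on $(y_1,y_2,y_3)$ by one of the matrices above, with the same permutation as on the $z_k$. It fixes $L$ exactly when this matrix is scalar. So $L/\CC(Q)$ is Galois and its group embeds in $G$. We let
\[
\pi\colon S\to Q
\]
be the normalization of $Q$ in $L$. The rational map $(y_1:y_2:y_3)\colon S\dashrightarrow\PP^2$ is equivariant.

For $h\in\CC(X)^*$, we say that $\psi h^3/N(h)$ is \emph{equivalent} to $\psi$. Passing to it multiplies each $y_k$ by $h_k/N(h)^{1/3}$. This changes neither $L$ nor the embedding of its Galois group in $G$.

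\begin{proposition}\label{criterion}
Assume that $B$ is a reduced curve of bidegree $(6,6)$ whose singularities are twenty ordinary cusps, fifteen of type I and five of type II. Let $\psi\in\CC(X)$ have norm $1$, and suppose that:
\begin{enumerate}[(i)]
\item locally over $Q$ one has $\psi=g\theta$, where $g\in\CC(Q)$ and the Weil divisor of $\theta$ on $X$ is divisible by $3$;
\item at the singular point of $X$ over each cusp of type II, the function $\theta$ is a unit times $\alpha^i\beta^j$, with $i\not\equiv j \pmod 3$;
\item for each $c\in\{1,\omega,\omega^2\}$ there are five cusps of type I, over each of which some function equivalent to $\psi$ is regular and takes the value $c$.
\end{enumerate}
Then $S$ is smooth, $K_S$ is ample, $p_g=4$, $q=0$ and $K_S^2=36$. The map $\pi$ is a $G$-covering and it is the canonical map of $S$.
\end{proposition}

\begin{proof}
The surface $X$ is normal because $B$ is reduced. By Lemma \ref{local}(a), $f$ is irreducible with Galois group $\mathfrak S_3$. We factor $\pi$ as
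\[
S\to\widehat W\to W\to Q,
\]
where $\widehat W$ is the Galois closure of $X\to Q$ and $W$ is the double covering branched on $B$. The singularities of $W$ are twenty $A_2$ points.

The map $\widehat W\to W$ is unramified in codimension one, since the monodromy around $B$ is a transposition. So is $S\to\widehat W$, since by (i) the divisors of $\psi_1/\psi_3$ and $\psi_2/\psi_3$ are divisible by $3$. By purity, $S\to W$ is \'etale over the smooth locus of $W$. An $A_2$ point has local fundamental group $\ZZ/3$. Hence the stabilizer in $\mathrm{Gal}(S/W)\subset T$ of a point over a cusp has order $1$ or $3$, and in the second case $S$ is smooth at that point. We compute these stabilizers.

Over a cusp of type I the stabilizer is non-trivial, by Lemma \ref{local}(a). Replace $\psi$ by the function provided by (iii). Then the map $(y_1:y_2:y_3)$ is regular over the cusp and its values there satisfy \eqref{triangle}. By equivariance the stabilizer is $T_c$.

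Over a cusp of type II the map $\widehat W\to W$ is \'etale, by Lemma \ref{local}(b), so the stabilizer is contained in $T_\infty$. Fix a point of $\widehat W$ over the cusp and number the roots so that $z_3$ is the simple one there. The root $z_1$ identifies the germ of $\widehat W$ with the germ $\alpha\beta=\gamma^3$ of $X$. The conjugate $\theta_3$ is a cube on this germ, because it comes from a smooth germ of $X$ on which its divisor is divisible by $3$. The conjugate $\theta_1$ is not a cube. Indeed, write $(\alpha,\beta,\gamma)=(r^3,s^3,rs)$; by (ii) the monomial $r^is^j$ is not invariant under $(r,s)\mapsto(\omega r,\omega^2s)$. Thus $\psi_1/\psi_3=\theta_1/\theta_3$ is not a local cube, and the stabilizer is $T_\infty$.

We conclude that $S$ is smooth, that the Galois group is all of $G$, and that each of the four subgroups of order $3$ is the stabilizer over exactly five cusps. The class $K_W$ is the pull-back of $\oo_Q(1,1)$, so
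\[
K_S\equiv\pi^*\oo_Q(1,1).
\]
This class is ample and $K_S^2=36$. The curve $B$ is connected with unibranch singularities, so it is irreducible. Its geometric genus is $25-20=5$ and $e(B)=-8$. The fibres of $\pi$ have $18$ points outside $B$, $9$ points over a smooth point of $B$, and $3$ points over a cusp. Therefore
\[
e(S)=18\cdot 12+9\cdot(-28)+3\cdot 20=24,\qquad \chi(\oo_S)=\frac{36+24}{12}=5 .
\]

The $T$-invariant part of $H^0(K_S)$ is $H^0(K_W)=H^0(\oo_Q(1,1))$, of dimension $4$. It remains to show that there are no other $2$-forms. An irreducible representation of $G$ which is non-trivial on $T$ is the two-dimensional representation of some $G/T'\cong\mathfrak S_3$, with $|T'|=3$. If it occurs in $H^0(K_S)$, then there is a non-zero $2$-form invariant under a subgroup $H\cong\mathfrak S_3$ containing $T'$. This form vanishes on the curves $R_1,R_2,R_3$ fixed by the three involutions of $H$.

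Each $R_i$ is smooth, and it maps birationally onto $B$ because an involution of $G$ has centralizer of order $2$. So $R_i$ has genus $5$, $K_SR_i=12$ and $R_i^2=-4$. Since $K_S$ is ample and $K_S(R_1+R_2+R_3)=K_S^2$, the divisor of our form is exactly $R_1+R_2+R_3$. This gives
\[
R_1(R_2+R_3)=12+4=16 .
\]
On the other hand, two of the $R_i$ meet exactly at the points with stabilizer $H$. They meet transversally, since $H$ acts on the tangent plane by its reflection representation. There is one such point over each of the five cusps belonging to $T'$, and no other. Hence $R_1(R_2+R_3)=10$, a contradiction. So $H^0(K_S)=H^0(\oo_Q(1,1))$, whence $p_g=4$ and $q=0$.
\end{proof}

\section{The family with $\deg(\phi)=18$, $p_g=4$}\label{deg18}

\subsection{The binary cubic}

In this section indices are taken modulo $3$. Let $(x_0:x_1)$, $(t_0:t_1)$ be coordinates on the factors of $Q$. Let $\mathbf P\to Q$ be the blow-up of $\PP^3$ along two skew lines. We use fibre coordinates $u,v$ such that the map $\mathbf P\to\PP^3$ is $(x_0u:x_1u:t_0v:t_1v)$. Let $a$ be a general point of the torus
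\[
A:=\{(a_0,a_1,a_2)\mid a_0a_1a_2=1\}.
\]
We define
\[
l_i:=x_0+\omega^ix_1,\qquad m_i:=t_0+\omega^it_1,\qquad w_i:=a_il_iu+m_{-i}v,\qquad w:=x_0u+t_0v,
\]
\begin{equation}\label{cubic}
f:=w_0w_1w_2-w^3=x_1^3u^3+f_1u^2v+f_2uv^2+t_1^3v^3 .
\end{equation}
The coefficients of $f$ have bidegrees $(3,0),(2,1),(1,2),(0,3)$, so its discriminant has bidegree $(6,6)$. In the affine chart $x_0=t_0=1$, with coordinates $x=x_1$, $t=t_1$, we have
\[
f_1(0,t)=\sum_i a_i^{-1}(1+\omega^{-i}t)-3,\qquad f_2(x,0)=\sum_i a_i(1+\omega^ix)-3 .
\]
Both are of degree one, with non-zero constant term. In particular $X:=\{f=0\}$ is finite over $Q$. In this chart we also put $z:=u/v$ and
\[
n_i:=a_il_i-m_{-i}.
\]

The linear forms $w_0,w_1,w_2,w$ on $\PP^3$ are independent. Indeed, up to sign their determinant is that of the matrix with rows $(a_i-1,\ a_i\omega^i,\ \omega^{-i})$, which is non-zero for $a=(\omega,\omega,\omega)$. So $X$ is the pull-back of the cubic surface $Y:=\{w_0w_1w_2=w^3\}$, which has three singular points $w_i=w_j=w=0$. Each of the two lines meets $Y$ at a single point, and these are the smooth points
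\begin{equation}\label{contact}
(1:1:1:1)\quad\text{and}\quad(a_0:a_1:a_2:1).
\end{equation}

\subsection{The branch curve}

\begin{proposition}\label{cusps}
The curve $B$ is reduced. Its singularities are twenty ordinary cusps, fifteen of type I and five of type II.
\end{proposition}

\begin{proof}
If $f$ is a cube over $p\in Q$, then by \eqref{cubic} it equals $(x_1u+\omega^kt_1v)^3$ for some $k$. This is equivalent to the identity of binary forms
\[
w_0w_1w_2=\prod_j\,(l_ju+m_{j+k}v).
\]
Suppose that $p$ is not one of the nine points $l_i=m_j=0$. Then all the factors are non-zero, so there is a permutation $s$ of $\ZZ/3$ such that $w_i$ is proportional to $l_{s(i)}u+m_{s(i)+k}v$. That is,
\begin{equation}\label{flex}
a_i\,l_i\,m_{s(i)+k}=l_{s(i)}\,m_{-i}\qquad\text{for all } i .
\end{equation}
Conversely, if \eqref{flex} holds at a point where no $m_j$ vanishes, then the three proportionality factors have product $1$, and $f$ is a cube.

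\emph{$B$ is reduced.} Given $p$, $s$ and $k$ as above, the equations \eqref{flex} determine at least two of the $a_i$, hence $a$. Since $\dim Q=\dim A$, for general $a$ there are only finitely many points of type I. The surface $X$ has finitely many singular points. Indeed, outside $uv=0$ it is an open subset of $Y$, and on $uv=0$ it can be singular only where $u=t_1=f_2=0$ or $v=x_1=f_1=0$. Now $B$ is smooth at each of its points which is not of type I and over which $X$ is smooth. So $B$ is reduced.

\emph{Twenty points.} Let $U$ be the open subset of the affine chart where $x$, $t$ and all $l_j$, $m_j$ are non-zero, and where the nine ratios $l_j/m_k$ are pairwise distinct and different from $1$. This set does not depend on $a$. We consider the following points of the affine chart.

\begin{enumerate}[(A)]
\item The three points $l_i=m_{-i}=0$. There $f=-w^3$, so they are of type I.

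\item The two points $x=f_1=0$ and $t=f_2=0$. They are of type II, because
\begin{equation}\label{uv}
f=v\,(f_1u^2+f_2uv+t_1^3v^2)+(x_1u)^3=u\,(x_1^3u^2+f_1uv+f_2v^2)+(t_1v)^3 .
\end{equation}

\item For each of the three pairs $\{i,j\}$, a point of $U$ with $n_i=n_j=0$. Over it $w_i$, $w_j$ and $w$ vanish at $z=-1$, so it is of type II.

\item A solution in $U$ of \eqref{flex} for each of the twelve pairs $(s,k)$ with
\[
s(i)=i+b,\ \ b\neq0,\qquad\text{or}\qquad s(i)=-i+b,\ \ b+k\neq 0 .
\]
These points are of type I.
\end{enumerate}

To see that the points (C) and (D) exist, solve their equations for $a$. In each case we obtain a morphism $U\to A$, and we must check that it is dominant. In case (C), the two linear equations $n_i=n_j=0$ in $x,t$ are independent for $(a_i,a_j)=(m_{-i}/l_i,\ m_{-j}/l_j)$ with $(x,t)$ general, so the morphism is generically finite. In case (D) with $s(i)=i+b$, exactly one index $i$ satisfies $s(i)+k=-i$. For this index $a_i=l_{i+b}/l_i$ is a non-constant function of $x$ alone, while the other two coordinates depend on $t$. In case (D) with $s(i)=-i+b$, exactly one index satisfies $s(i)=i$. For it $a_i=m_{-i}/m_{-i+b+k}$ is a non-constant function of $t$ alone, while the other two coordinates depend on $x$.

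The twenty points are distinct. The five points (A), (B) are distinct and lie outside $U$. At a point (D) we have $a_il_i/m_{-i}=l_{s(i)}/m_{s(i)+k}$ for all $i$. By the definition of $U$, these ratios determine $(s,k)$ and none of them is $1$, so no $n_i$ vanishes. At a point (C) exactly two of the $n_i$ vanish. For if all three did, then $x^3=t^3$, and so $l_0=m_k$ for some $k$.

\emph{There is no room for more.} View the equation of $B$ as a binary sextic in $x_0,x_1$. Its discriminant $D$ is a form of degree $60$ in $t_0,t_1$, which is non-zero because $B$ is reduced. Let $\Lambda$ be a fibre of the second projection which is not a component of $B$. The order of $D$ at the corresponding point is the sum of the intersection numbers of $B$ with its polar curve at the points of $\Lambda$. By Teissier's formula \cite{Te} this order is
\[
\sum_{p\in B\cap\Lambda}\bigl(\mu_p+(B\cdot\Lambda)_p-1\bigr),
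\]
where $\mu_p$ is the Milnor number. By Lemma \ref{local}, each of our twenty points has $\mu_p\geq2$ and so contributes at least $3$.

If instead $\Lambda\subset B$, the order of $D$ is at least $10$. In this case $\Lambda$ contains at most three of the twenty points, because at each of them $B-\Lambda$ meets $\Lambda$ with multiplicity at least $2$.

Since $3\cdot20=\deg D$, no fibre is contained in $B$, each of the twenty points has $\mu_p=2$, and $B$ has no other singular point.
\end{proof}

\subsection{The function $\psi$}

We work in the affine chart, with $v=1$. The norm of a linear function of $z$ is $N(rz+r')=f(r',-r)/x^3$, where $f=f(u,v)$. Hence
\[
N(z)=-\frac{t^3}{x^3},\qquad N(w_i)=\frac{n_i^3}{x^3},\qquad N(w)=\frac{n_0n_1n_2}{x^3}.
\]
So the functions
\[
\xi:=-\frac{xz}{t},\qquad \eta_i:=\frac{x\,w_i}{n_i},\qquad \psi:=\xi\,\frac{\eta_1}{\eta_2}
\]
have norm $1$, and on $X$ we have
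\begin{equation}\label{product}
\eta_0\eta_1\eta_2=w^3/N(w).
\end{equation}

\begin{proposition}\label{psi}
The function $\psi$ satisfies conditions (i), (ii) and (iii) of Proposition \ref{criterion}.
\end{proposition}

\begin{proof}
(i) In any local trivialization of $\mathbf P$, the function $\psi$ is an element of $\CC(Q)$ times
\[
\theta:=\frac{u\,w_1}{v\,w_2}.
\]
By \eqref{cubic} and \eqref{uv}, each of $u,v,w_1,w_2$ divides a cube on $X$, and it has only finitely many zeros on $X$ in common with its cofactor. So its divisor is divisible by $3$.

(ii) The singular points of $X$ over the points (B) lie over the points \eqref{contact} of $Y$, so $w_1,w_2$ are units there. Thus $\theta$ is a unit times $\alpha^{\pm1}$, where $\alpha=u$ or $\alpha=v$. At the singular point over a point (C), $u$, $v$ and the third form $w_k$ are units, and up to units $\alpha=w_i$, $\beta=w_j$. Up to order, the exponents of $\alpha,\beta$ in $\theta$ are $(1,0)$, $(-1,0)$ or $(1,-1)$.

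(iii) Over the point (D) given by $(s,k)$, the triple root is $z=-\omega^kt/x$, so $\xi=\omega^k$. On this fibre $w_i=c_i\,(l_{s(i)}z+m_{s(i)+k})$ for some $c_i\neq0$. At the triple root we get
\[
x\,w_i=c_i\,(x-\omega^kt),\qquad n_i=c_i\,\omega^{s(i)}(x-\omega^kt)\neq0 .
\]
Therefore $\eta_i=\omega^{-s(i)}$ and
\[
\psi=\omega^{k+s(2)-s(1)}=\omega^{k\pm1}\qquad\text{for } s(i)=\pm i+b .
\]
For each sign, every value of $k$ occurs with two values of $b$. So $\psi$ takes each of the values $1,\omega,\omega^2$ over four of the points (D).

Over the point (A) with index $i\in\{-1,0,1\}$ we have $x=-\omega^{-i}$, $t=-\omega^i$ and $z=-1$. Hence $\xi=\omega^i$. For $j\neq i$ we have $n_j\neq0$, since $a$ is general, and $\eta_j=-x=\omega^{-i}$. By \eqref{product}, $\psi$ is equivalent to
\[
\psi\cdot(\eta_0\eta_1\eta_2)^{-i}=\xi\prod_{j=-1}^{1}\eta_j^{\,j-i}.
\]
This function does not involve $\eta_i$, and its exponents add up to $-3i$. So it is regular at our point, with value $\omega^i$. Thus the points (A) provide each value once more.
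\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Propositions \ref{criterion}, \ref{cusps} and \ref{psi}, every general $a\in A$ gives a surface $S$ with the required properties. We check that $S$ determines $a$ up to finitely many choices.

The surface $S$ determines its canonical map, hence the intermediate covering $X\to Q$ up to finitely many choices. A triple covering determines its embedding in a $\PP^1$-bundle \cite{Mi}. So we recover $Y$ and the two lines up to projectivities. The group of projective automorphisms of $Y$ is $(\CC^*)^2\rtimes\mathfrak S_3$, and the stabilizer of the first point in \eqref{contact} is finite. The second point then gives $a$. The family therefore has dimension $\dim A=2$.
\end{proof}

\begin{remark}
Twenty is the maximum number of cusps on a curve of bidegree $(6,6)$ with no other singularities. For a curve with $n$ cusps, the minimal resolution of the double covering has $K^2=4$ and $e=56$. Miyaoka's inequality \cite{My} reads $4\leq 3\,(56-\frac83 n)$, that is, $n\leq20$.
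\end{remark}

\section{The Galois case}\label{galois}

In this section we prove Theorem \ref{thmB}. Suppose that $p_g\geq4$ and that $\phi$ is Galois of degree $d\geq19$. From now on $G$ denotes its group, which acts biregularly on the minimal surface $S$. By \eqref{beauville}, $\Sigma:=\phi(S)$ is a quadric, possibly a cone, and
\[
p_g=4,\qquad q=0,\qquad 2d\leq K_S^2\leq45,\qquad e(S)=60-K_S^2,\qquad b_2(S)\leq 20 .
\]

Since $G$ fixes $\Sigma$ pointwise, it acts on $H^0(K_S)$ through a character $\lambda$. Let $m$ be the order of $\lambda$ and set $T:=\ker\lambda$. We have $m>1$, because $S/G$ is rational. Every Galois conjugate of $\lambda$ occurs at least four times in $H^2(S,\CC)$, so $\lambda$ has at most five conjugates. This leaves
\begin{equation}\label{cases}
(d,m)\in\{(22,2),\ (21,3),\ (20,2),\ (20,4),\ (20,5),\ (20,10)\}.
\end{equation}

\subsection{The general canonical curve}

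Write $|K_S|=|M|+Z$, where $Z$ is the fixed part. Let $\widetilde S\to S$ be the minimal resolution of the base points of $|M|$, and let $r_j$ be their multiplicities. Let $C\subset\widetilde S$ be the preimage of a general conic on $\Sigma$, and write $K_{\widetilde S}\equiv C+\Phi$ with $\Phi$ the fixed part. The curve $C$ is smooth and irreducible, $C^2=2d$, and $\kappa\colon C\to\PP^1$ is a $G$-covering of the conic. Set $\nu:=\Phi C$. Then
\begin{equation}\label{nu}
\nu=MZ+\sum r_j(r_j+1),\qquad K_S^2-2d=K_SZ+MZ+\sum r_j^2 .
\end{equation}
In particular
\begin{equation}\label{nubound}
\nu\leq 2\,(K_S^2-2d)\leq 90-4d .
\end{equation}
Canonical divisors on $S$ are numerically connected, so $MZ>0$ if $Z\neq0$. Thus $\nu=0$ exactly when $|K_S|$ is base point free.

To each $G$-orbit in $C$ we attach the order $e$ of its cyclic stabilizers and its multiplicity $a\geq0$ in $\Phi|_C$. The orbit contributes $da/e$ to $\nu$. For $e>1$, let $\beta_e$ be the number of orbits with stabilizers of order $e$.

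\begin{lemma}\label{curve}
\begin{enumerate}[(a)]
\item If $g\in G$ fixes a point of $C$ and acts on its tangent line by $\zeta$, then $\lambda(g)=\zeta^{a+1}$. In particular, if $g\in T$, then the order of $g$ divides $a+1$.
\item $\sum_e \beta_e\,(1-1/e)=6+\nu/d$.
\item Every intermediate covering $C'\to\PP^1$ of degree $n$ has ramification divisor of degree at least $6(n-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Divide a general $2$-form on $\widetilde S$ by a local equation of the conic and take the residue along $C$. The result is a $1$-form with character $\lambda$ which vanishes to order $a$ at the given point. This proves (a). Part (b) is the Hurwitz formula, since $2g(C)-2=4d+\nu$.

For (c) we use the splitting of $\kappa_*\oo_C$, as in \cite{GP}. Write $\kappa_*\oo_C=\oo\oplus\bigoplus\oo(-k_i)$. Since $q=0$, we have $h^0(\kappa^*\oo(2))=h^0(\oo_C(C))=3$, so $k_i\geq3$ for all $i$. The direct image of $\oo_{C'}$ is a direct summand of rank $n$, hence of degree at most $-3(n-1)$. The degree of the ramification divisor is $-2$ times this degree.
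\end{proof}

We need two cases of the holomorphic Lefschetz formula \cite{AS}. If an involution $\sigma\in G$ fixes $k$ isolated points and a curve $R$, then
\begin{equation}\label{lef2}
k-K_SR=4\,(1+4\lambda(\sigma)).
\end{equation}
If $\nu=0$ and $1\neq g\in T$, then $g$ preserves, at each fixed point $p$, a $2$-form not vanishing there. So $p$ is isolated, with eigenvalues $\zeta_p^{\pm1}$ of the same order as $g$, and
\begin{equation}\label{lef}
\sum_{g(p)=p}\frac1{|1-\zeta_p|^2}=5 .
\end{equation}

\subsection{The cases $d=21$ and $d=22$}

Here $T$ is cyclic of prime order $\ell=7$ or $\ell=11$, respectively. We claim that $\nu=0$. By \eqref{nubound}, $\nu\leq6$ for $d=21$ and $\nu\leq2$ for $d=22$. So an orbit with $a>0$ has $\ell\mid e$, and then $a\geq\ell-1$ by Lemma \ref{curve}(a). The only possibility is $d=e=21$ and $a=\nu=6$. In that case $G$ is cyclic and no other orbit is fixed by $T$. The intermediate covering of degree $7$ then has a single branch point, which is impossible.

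Thus $\nu=0$. Let $n$ be the number of fixed points of $T$. We sum \eqref{lef} over $T\setminus\{1\}$ and use $\sum_{j=1}^{\ell-1}|1-\zeta^j|^{-2}=(\ell^2-1)/12$. This gives $n(\ell+1)=60$, so $\ell=11$ and $n=5$.

Now $b_2(S)\leq14$ and $T$ acts trivially on the $8$-dimensional space $H^{2,0}\oplus H^{0,2}$. A non-trivial irreducible rational representation of $T$ has dimension $10$, so $T$ acts trivially on $H^2(S,\QQ)$. The topological Lefschetz formula gives $n=e(S)\geq15$, a contradiction.

\subsection{The case $d=20$, $m\neq4$}

Here $T$ contains an involution $\tau$. Every $2$-form vanishes on its fixed curve $R$, so $K_SR\leq K_SZ\leq5$. By the index theorem $R^2\leq0$. By \eqref{lef2}, the fixed locus of $\tau$ has Euler number
\[
k-K_SR-R^2=20-R^2\geq20 .
\]
By the topological Lefschetz formula this number is at most $e(S)=60-K_S^2$. Hence $K_S^2=40$ and $\nu=0$.

Suppose $m=2$, so that $|T|=10$. For $g\in T$ of order $5$, the summands in \eqref{lef} are $(5\pm\sqrt5)/10$. So $g$ has five fixed points of each of the two kinds. The involution $\tau$ conjugates $g$ to $g^{\pm1}$, so it permutes the five points of one kind and fixes one of them. Then $T$ embeds in $\mathrm{SL}_2(\CC)$ and is therefore cyclic. For a generator of $T$ the summands in \eqref{lef} are $(3\pm\sqrt5)/2$, and these cannot add up to $5$.

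Suppose $m=5$ or $m=10$. By Lemma \ref{curve}(a), $\lambda$ is injective on every stabilizer. For $m=5$, Lemma \ref{curve}(b) gives $4\beta_5=30$, which is absurd. For $m=10$ it gives
\[
5\beta_2+8\beta_5+9\beta_{10}=60 .
\]
Lemma \ref{curve}(c), applied to the cyclic coverings defined by $\lambda^5$ and $\lambda^2$, gives $\beta_2+\beta_{10}\geq6$ and $\beta_5+\beta_{10}\geq6$. Then $60\geq78-4\beta_{10}$, so $\beta_{10}\geq5$. The only such solution is $(\beta_2,\beta_5,\beta_{10})=(3,0,5)$, and it violates $\beta_5+\beta_{10}\geq6$.

\subsection{The case $d=20$, $m=4$}

Now $T\cong\ZZ/5$, $G=T\rtimes\ZZ/4$ and $\nu\leq10$.

Suppose that $G$ is abelian. By Lemma \ref{curve}(c), the intermediate covering of degree $5$ has at least six branch points. Each gives an orbit fixed by $T$, so with $a\geq4$. Then $\nu\geq24$, a contradiction.

So $G$ is not abelian and $e\in\{1,2,4,5,10\}$. By Lemma \ref{curve}(a), $a$ is even for $e=2,4$, and $a\geq4$ for $e=5,10$. Since $\nu\leq 10$, at most one orbit has $a>0$, and it has $(e,a)=(4,2)$ or $(10,4)$. In particular $\beta_5=0$ and $\beta_{10}\leq1$. Lemma \ref{curve}(b) gives $\beta_4\leq8$.

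Suppose that $\ZZ/4$ acts on $T$ through $\pm1$. The involution of $G$ is then central and acts trivially on the five cosets of $\ZZ/4$. An element of order $4$ acts on them as a product of two transpositions. So the corresponding covering of degree $5$ has ramification divisor of degree $2\beta_4+4\beta_{10}\leq20$. This contradicts Lemma \ref{curve}(c).

It remains to exclude the Frobenius group of order $20$. It has five Sylow $2$-subgroups, which intersect trivially and any two of which generate $G$. It has no faithful representation of dimension $2$, so it fixes no point of $S$. It has no element of order $10$, so $\nu\in\{0,10\}$. Lemma \ref{curve}(b), and Lemma \ref{curve}(c) for the intermediate double covering, give
\[
3\beta_4+2\beta_2=24+\nu/5,\qquad \beta_4\geq6 .
\]

\emph{Suppose $\nu=0$.} Let $D\subset\Sigma$ be the union of the branch curves with inertia group of order $4$. It has degree $\beta_4$, and we claim that it is ample. Otherwise $\Sigma$ is smooth and $D$ consists of at least six lines of one ruling. The preimage $F$ of a general line of the other ruling has $F^2=0$ and $K_SF=20$. The Hurwitz formula for $F$ then gives $3\geq 6\cdot\frac34$, which is false.

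So the preimage of $D$ in the canonical model of $S$ is connected. It is the union of five curves, each fixed pointwise by one of the Sylow $2$-subgroups. Two of them meet, at a point fixed by $G$. This point must be singular, and $G$ acts on the tree of $(-2)$-curves over it. As $G$ fixes no point of $S$, it preserves one of these curves. But $G$ does not embed in $\mathrm{PGL}_2(\CC)$, and each of its non-trivial normal subgroups contains $T$. So $T$ fixes this curve pointwise, whereas its fixed points are isolated.

\emph{Suppose $\nu=10$.} By \eqref{nu} and \eqref{nubound}, we have $K_S^2=45$, $Z=0$, and there are five simple base points. They are distinct, since they correspond to the five points of the orbit with $(e,a)=(4,2)$.

An involution $\sigma\in G$ fixes $\beta_4+2\beta_2$ points of $C$, and exactly one of them is a base point. There $\sigma$ acts by $-1$ on the tangent line of every general canonical curve, so this fixed point is isolated. The others are the transverse intersections of $C$ with the fixed curve $R$ of $\sigma$. Hence
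\[
K_SR=\beta_4+2\beta_2-1=25-2\beta_4
\]
is odd and at most $13$. Since $\lambda(\sigma)=-1$, formula \eqref{lef2} gives $K_SR\geq12$. So $K_SR=13$.

On the other hand $K_S^2=9\chi(\oo_S)$, so $S$ is a ball quotient \cite{Ya,My}. The fixed curve $R$ is smooth and totally geodesic, and such a curve satisfies $K_SR=-3R^2$ \cite{BHH}. Since $3\nmid 13$, this is a contradiction.

All the cases in \eqref{cases} are excluded, and Theorem \ref{thmB} is proved.\qed

\end{document}
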